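\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{algorithm}[lemma]{Algorithm}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\bs}{\boldsymbol}
\newcommand{\mm}{\bs m}\newcommand{\ff}{\bs f}\newcommand{\hh}{\bs h}
\newcommand{\vv}{\bs v}\newcommand{\ww}{\bs w}\newcommand{\uu}{\bs u}
\newcommand{\ee}{\bs e}\newcommand{\rr}{\bs r}\newcommand{\dd}{\bs d}
\newcommand{\bg}{\bs g}\newcommand{\ba}{\bs a}\newcommand{\bb}{\bs b}
\newcommand{\nn}{\bs n}\newcommand{\FF}{\bs F}\newcommand{\GG}{\bs G}
\newcommand{\NN}{\bs N}\newcommand{\LL}{\bs L}\newcommand{\HH}{\bs H}
\newcommand{\Vh}{\bs V_{\!h}}\newcommand{\Th}{\bs T_{\!h}}
\newcommand{\Mh}{\mathcal M_h}\newcommand{\Ih}{\mathcal I_h}
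\newcommand{\Ph}{\mathbb P_h}
\newcommand{\ppi}{\bs\pi}\newcommand{\PPi}{\bs\Pi}
\newcommand{\pphi}{\bs\varphi}\newcommand{\ppsi}{\bs\psi}
\newcommand{\cchi}{\bs\chi}\newcommand{\eeta}{\bs\eta}
\newcommand{\oom}{\bs\omega}\newcommand{\del}{\bs\delta}
\newcommand{\mmu}{\bs\mu}\newcommand{\zze}{\bs\zeta}
\newcommand{\xxi}{\bs\xi}\newcommand{\tth}{\bs\theta}
\newcommand{\ttau}{\bs\tau}
\newcommand{\dt}{\mathrm d_t}\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\title[Optimal error estimates for the midpoint scheme]{Unconditional unique solvability and optimal error estimates for the implicit-explicit midpoint scheme in micromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mass-lumped midpoint scheme for the Landau--Lifshitz--Gilbert equation (LLG) with Adams--Bashforth treatment of the lower-order terms. Praetorius, Ruggeri, and Stiftner proved that a subsequence of its solutions converges weakly. We assume that LLG has a solution with the regularity that the Crank--Nicolson method needs for the heat equation. On convex polyhedra and unstructured quasi-uniform meshes, we prove that the nonlinear scheme has exactly one solution, and that its error is $O(h+k^2)$ in $\HH^1$ and $O(h^2+k^2)$ in $\LL^2$, up to the error of the stray field approximation. The time-step size only has to satisfy $k\le k_0$, where $k_0$ is independent of the mesh-size $h$. We also give a length-preserving iteration which attains these rates with a bounded number of linear solves per time-step. For such solutions, this removes the restriction $k=o(h^2)$ from the implementable method.
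\end{abstract}

\maketitle

\section{Introduction}

The Landau--Lifshitz--Gilbert equation (LLG) governs the magnetization of a ferromagnetic body. Its weak solutions exist globally in time, but need not be unique \cite{AS92}. The midpoint scheme of Bartels and Prohl \cite{BP06} preserves the length of the magnetization at the nodes and satisfies an energy identity on any mesh. Praetorius, Ruggeri, and Stiftner \cite{PRS18} showed that expensive lower-order terms, such as the stray field, may be extrapolated by the Adams--Bashforth formula. Their main result \cite[Theorem~4]{PRS18} states that a subsequence of the discrete solutions converges weakly to a weak solution, without a coupling of the mesh-size $h$ and the time-step size $k$. It gives no rate. Moreover, the nonlinear systems are solved there by a fixed-point iteration which requires $k=o(h^2)$. The analysis of Newton's method in \cite{DPPR23} also couples $k$ and $h$.

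The first error estimate for the midpoint scheme is due to Soenjaya \cite{Soe26}. He considers exchange and Dzyaloshinskii--Moriya interaction on convex domains with quasi-uniform meshes. For solutions which belong, among other spaces, to $L^\infty(0,T;\HH^4)\cap W^{2,\infty}(0,T;\HH^3)$, he obtains the rate $O(h+k^2)$ in $\HH^1$. This holds unconditionally if the nonlinear systems are solved exactly, and under a CFL-type condition for his iterative solver.

For other integrators, optimal error estimates are known if the length constraint is satisfied only approximately; see, e.g., \cite{Gao14,AFKL21,BKW24}. For schemes which keep the constraint at the nodes, the optimal $\LL^2$ estimates of \cite{GLW22,HLLWY26} couple $k$ and $h$; see the introduction of \cite{CY26} for further results of this type. Cai and Yang \cite{CY26} recently removed the coupling for a projection method for the harmonic map heat flow. Their rate is $O(h^2+k)$, and their meshes are Cartesian tensor-product meshes.

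The present work treats the scheme of \cite{PRS18} for solutions with at most two spatial derivatives in $\LL^2$. With no coupling of $k$ and $h$, we prove the optimal rate $O(h^2+k^2)$ in $\LL^2$ on unstructured meshes, the uniqueness of the discrete solution, and the mesh-independent convergence of an iterative solver. To our knowledge, these three results are new even for the exchange field alone. Their starting point is an $\HH^1$ estimate. It has the same order as that of \cite{Soe26} if $\mm(t)\in\HH^2(\Omega)$, but it also covers nonconvex domains, locally refined meshes, explicit lower-order terms, and inexact solves. Its proof is a discrete version of the relative energy method, which was used for weak-strong uniqueness of LLG in \cite{DS14,DIP20}. Unlike \cite{Soe26}, we do not consider the Dzyaloshinskii--Moriya interaction.

\section{Model problem and discretization}

Bold symbols denote vector fields and their spaces. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|:=\|\cdot\|_2$, and $\ip\cdot\cdot$ for the $L^2$ product. The constants hidden in $\lesssim$ are independent of $h$, $k$, the time index, and the tolerance $\eps$ introduced below.

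\subsection{Model problem}
Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz polyhedron, $\alpha>0$, $\ff\in H^2(0,T;\LL^2(\Omega))$, and $\ppi:\HH^1(\Omega)\cap\LL^\infty(\Omega)\to\LL^2(\Omega)$. We scale time so that the exchange constant is one. Then LLG reads
\begin{equation}\label{eq:llg}
\partial_t\mm=-\mm\times\big(\Delta\mm+\ppi(\mm)+\ff\big)+\alpha\,\mm\times\partial_t\mm,
\qquad \partial_{\nn}\mm=\bs0,\qquad \mm(0)=\mm^0 .
\end{equation}

\begin{definition}\label{def:reg}
Let $1/2<s\le1$. A function $\mm$ is a regular solution of order $s$ if
\begin{enumerate}[label=\rm(\roman*)]
\item $\mm\in H^3(0,T;\LL^2(\Omega))\cap H^2(0,T;\HH^{1+s}(\Omega))$, $|\mm|=1$, and $\mm(0)=\mm^0$;
\item $\Delta\mm$ and $\ppi(\mm)$ belong to $H^2(0,T;\LL^2(\Omega))$;
\item the differential equation in \eqref{eq:llg} holds almost everywhere, and $\ip{\nabla\mm}{\nabla\pphi}=-\ip{\Delta\mm}{\pphi}$ for all $\pphi\in\HH^1(\Omega)$.
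\end{enumerate}
\end{definition}

With $p:=6/(3-2s)>3$, we have $\mm\in C^1([0,T];\HH^{1+s}(\Omega))\subset C^1([0,T];\bs W^{1,p}(\Omega))$. The cross product of \eqref{eq:llg} with $\mm$ gives
\begin{equation}\label{eq:lagr}
\alpha\,\partial_t\mm+\mm\times\partial_t\mm+\lambda\mm=\Delta\mm+\ppi(\mm)+\ff,
\qquad \lambda:=\mm\cdot\big(\Delta\mm+\ppi(\mm)+\ff\big),
\end{equation}
where $\lambda\in C^1([0,T];L^2(\Omega))$. If $\Omega$ is convex, the Dirichlet and Neumann Laplacians are $H^2$-regular \cite[Section~3.2]{Gri85}. In that case, we can and do take $s=1$.

\subsection{Spatial discretization}
We consider shape-regular tetrahedral meshes of $\Omega$ with maximal element diameter $h$. Some results need the stronger assumption
\begin{enumerate}[label=(Q)]
\item $\Omega$ is convex and the meshes are quasi-uniform.
\end{enumerate}
Let $V_h$ be the space of continuous piecewise affine functions, $\phi_z$ the hat function of the node $z$, $\Omega_z$ its support, and $\Ih$ the nodal interpolation. With $\beta_z:=\int_\Omega\phi_z$, set $\ip\pphi\ppsi_h:=\sum_z\beta_z\,\pphi(z)\cdot\ppsi(z)$. The induced norm $\|\cdot\|_h$ is equivalent to $\|\cdot\|$ on $\Vh$, and
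\begin{equation}\label{eq:lump}
|\ip\pphi\ppsi_h-\ip\pphi\ppsi|\lesssim\min\{h\|\nabla\pphi\|\|\ppsi\|,\ h^2\|\nabla\pphi\|\|\nabla\ppsi\|\}
\quad\text{for }\pphi,\ppsi\in\Vh .
\end{equation}
Define $\Delta_h\pphi,\Ph\pphi\in\Vh$ by $\ip{\Delta_h\pphi}\ppsi_h=-\ip{\nabla\pphi}{\nabla\ppsi}$ and $\ip{\Ph\pphi}\ppsi_h=\ip\pphi\ppsi$ for all $\ppsi\in\Vh$. The nodal values of $\Ph\pphi$ are local averages, so $\Ph$ is stable in every $\LL^r(\Omega)$. Let $\Mh$ be the set of all $\pphi\in\Vh$ with $|\pphi(z)|=1$ at every node.

We use standard interpolation and inverse estimates without further comment. These include $\|\pphi-\Ih\pphi\|_{H^1}\lesssim h^s\|\pphi\|_{H^{1+s}}$ and the stability of $\Ih$ in $\bs W^{1,p}(\Omega)$ for $p>3$. Under (Q), the mean-preserving Ritz projection $R_h$ satisfies $\|\pphi-R_h\pphi\|+h\|\nabla(\pphi-R_h\pphi)\|\lesssim h^2\|D^2\pphi\|$.

\medskip\noindent
{\bf Convention.} \emph{An algebraic expression in finite element functions, such as $\pphi\times\ppsi$ or $|\pphi|^2$, denotes the finite element function with the same nodal values. Inequalities between such expressions are meant at the nodes. Products with a factor that is not a finite element function are pointwise products.}

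\subsection{Temporal discretization}
Let $k:=T/M$, $t_i:=ik$, and $t_{i+1/2}:=t_i+k/2$. For a sequence $(\pphi^i)$, set $\pphi^{i+1/2}:=(\pphi^{i+1}+\pphi^i)/2$ and $\dt\pphi^{i+1}:=(\pphi^{i+1}-\pphi^i)/k$. A function of time, such as $\mm$, is identified with the sequence $\mm^i:=\mm(t_i)$. When the step $i$ is fixed, we abbreviate $\overline\pphi:=\pphi^{i+1/2}$ and $\dt\pphi:=\dt\pphi^{i+1}$.

\subsection{Implicit-explicit midpoint scheme}
Let $\ppi_h:\HH^1(\Omega)\cap\LL^\infty(\Omega)\to\LL^2(\Omega)$ approximate $\ppi$. We use the following assumptions, where $\pphi,\cchi,\ppsi\in\HH^1(\Omega)$. In (P1) and (P3), only $\|\pphi\|_\infty,\|\cchi\|_\infty\le1$ is considered.
\begin{enumerate}[label=(P\arabic*)]
\item $\|\ppi_h(\bs0)\|\le C_\pi$ and $\|\ppi_h(\pphi)-\ppi_h(\cchi)\|\le C_\pi(1+\|\nabla\cchi\|_3)\|\pphi-\cchi\|_{H^1}$. The same holds for $\ppi$.
\item $E_h:=\ppi_h-\ppi$ is linear, and $|\ip{E_h\pphi}\ppsi|\le C_\pi h^q\|\pphi\|_{H^1}\|\ppsi\|_{H^1}$ for some $0<q\le2$.
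\item $|\ip{\ppi_h(\pphi)-\ppi_h(\cchi)}\ppsi|\le C_\pi(1+\|\nabla\pphi\|_3+\|\nabla\cchi\|_3)\|\pphi-\cchi\|\,\|\ppsi\|_{H^1}$.
\end{enumerate}
Section~\ref{sec:lower} verifies them for the examples of \cite{PRS18}. For a sequence $(\pphi^j)$, let
\[
\PPi_h^0[\pphi]:=\ppi_h(\pphi^{1/2}),\qquad
\PPi_h^i[\pphi]:=\tfrac32\ppi_h(\pphi^i)-\tfrac12\ppi_h(\pphi^{i-1})\quad\text{for }i\ge1 .
\]
This is the choice recommended in \cite{PRS18}. All proofs also cover the implicit choice $\PPi_h^i[\pphi]:=\ppi_h(\pphi^{i+1/2})$ for every $i$. We write $\PPi^i$ if $\ppi_h$ is replaced by $\ppi$.

\begin{algorithm}[{\cite[Algorithm~2]{PRS18}}]\label{alg:mp}
Input: $\mm_h^0\in\Mh$.
\newline Loop: For $0\le i<M$, find $\mm_h^{i+1}\in\Vh$ such that $\eeta:=\mm_h^{i+1/2}$ and $\vv:=\dt\mm_h^{i+1}$ satisfy
\begin{equation}\label{eq:scheme}
\vv=-\eeta\times(\hh-\alpha\vv),\qquad
\hh:=\Delta_h\eeta+\bg^i,\qquad
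\bg^i:=\Ph\big(\PPi_h^i[\mm_h]+\ff(t_{i+1/2})\big)+\rr^i,
\end{equation}
with $\rr^i=\bs0$.
\newline Output: $\mm_h^0,\dots,\mm_h^M$.
\end{algorithm}

Equation \eqref{eq:scheme} is the nodal form of the mass-lumped variational formulation. We call $\mm_h^0,\dots,\mm_h^n$, where $n\le M$, an \emph{$\eps$-solution} if \eqref{eq:scheme} holds for all $i<n$ with some $\rr^i\in\Vh$ such that $\|\rr^i\|_h\le\eps$. This accounts for inexact solvers and for approximations of $\ff$. We set $\del:=k\vv/2$.

\begin{lemma}\label{lem:alg}
Let $\mm_h^i\in\Mh$ and let \eqref{eq:scheme} hold.
\begin{enumerate}[label=\rm(\alph*)]
\item We have $\eeta\cdot\vv=0$, $\mm_h^{i+1}\in\Mh$, $|\eeta|^2=1-|\del|^2$, and $\alpha|\vv|\le|\hh|$.
\item For every $\oom\in\Vh$, the function $\pphi:=\vv-\oom\times\eeta$ satisfies $\eeta\cdot\pphi=0$ and $(\alpha\vv+\oom-\hh)\cdot\pphi=0$.
\item If $|\eeta|>0$, then $\hh=\alpha\vv+|\eeta|^{-2}\eeta\times\vv+\ell\eeta$ with $\ell:=|\eeta|^{-2}\eeta\cdot\hh$.
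\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ba:=\hh-\alpha\vv$, so that $\vv=-\eeta\times\ba$. Then $\eeta\cdot\vv=\ba\cdot\vv=0$, which gives (a). Moreover, $\ba\cdot\pphi=-\oom\cdot(\eeta\times\ba)=\oom\cdot\vv=\oom\cdot\pphi$, which is (b). Finally, $\eeta\times\vv=|\eeta|^2\ba-(\eeta\cdot\hh)\eeta$, which is (c).
\end{proof}

\section{Convergence theorem}

\subsection{Statement and discussion of the main theorem}

\begin{theorem}\label{thm:main}
Let $\mm$ be a regular solution of order $s$, let $\mm_h^0\in\Mh$, and suppose {\rm(P1)--(P2)}. Fix $C_0\ge1$. There exist $k_0,C>0$, independent of $h$, $k$, $\eps$, and $\mm_h^0$, such that the following holds for all $h$ and all $k\le k_0$.

{\rm(a)} Every $\eps$-solution satisfies
\begin{equation}\label{eq:H1}
\max_{i\le n}\|\mm(t_i)-\mm_h^i\|_{H^1}
+\Big(k\sum_{i<n}\|\partial_t\mm(t_{i+1/2})-\dt\mm_h^{i+1}\|^2\Big)^{1/2}\le C\mathcal E,
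\end{equation}
where $\mathcal E:=\|\mm^0-\mm_h^0\|_{H^1}+h^s+h^q+k^2+\eps$.

{\rm(b)} In addition, suppose {\rm(Q)}, $q\ge1$, and $\|\mm^0-\mm_h^0\|_{H^1}\le C_0h$. Then Algorithm~\ref{alg:mp} has exactly one solution, and it satisfies $\max_i\|\Delta_h\mm_h^i\|\le C$.

{\rm(c)} In addition, suppose {\rm(P3)}, $\ppi(\mm)+\ff\in L^\infty(0,T;\LL^4(\Omega))$, and $\|\mm^0-\mm_h^0\|\le C_0h^2$. Then this solution satisfies
\begin{equation}\label{eq:L2}
\max_{i\le M}\|\mm(t_i)-\mm_h^i\|\le C(h^q+k^2).
\end{equation}
\end{theorem}

\begin{remark}
The choice $\mm_h^0=\Ih\mm^0$ is admissible in all three parts. If $\ppi_h=\ppi$, then $q=2$. Under {\rm(Q)}, the errors are then $O(h+k^2)$ in $\HH^1$ and $O(h^2+k^2)$ in $\LL^2$. These are the orders of best approximation in $\Vh$ and of the midpoint rule. No angle condition or mesh symmetry is used, and uniqueness in {\rm(b)} refers to all solutions in $\Vh$.
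\end{remark}

\begin{remark}
Let $\mm_h^0\to\mm^0$ in $\HH^1(\Omega)$. By {\rm(a)}, the whole family of piecewise affine interpolants in time then converges strongly in $\HH^1((0,T)\times\Omega)$ as $(h,k,\eps)\to0$. In contrast to \cite[Theorem~4]{PRS18}, this requires a regular solution, and hence compatible data at $t=0$. On the other hand, we use no spatial derivatives of $\Delta\mm$, $\ppi(\mm)$, or $\ff$. This matters because the stray field is in general singular at the edges of $\Omega$.
\end{remark}

The proof has four steps.
\begin{itemize}
\item Derive \eqref{eq:H1} from Lemma~\ref{lem:alg}(b), where $\oom$ is the angular velocity of $\mm$.
\item Show that one time-step is uniquely solvable if $k\max_{j\le i}\|\Delta_h\mm_h^j\|^4$ is small.
\item Use \eqref{eq:H1} to bound $\Delta_h\mm_h^i$ uniformly.
\item Compare $\mm_h^i$ in $\LL^2$ with a tangential variant of the Ritz projection.
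\end{itemize}

\subsection{Discrete calculus and consistency}
Let $c_{zy}:=-\ip{\nabla\phi_z}{\nabla\phi_y}$. For $a,b\in V_h$, define $\Gamma(a,b)\in V_h$ by
\[
\Gamma(a,b)(z):=\frac1{2\beta_z}\sum_yc_{zy}\big(a(y)-a(z)\big)\big(b(y)-b(z)\big).
\]
For vector fields, the product is the scalar product.

\begin{lemma}\label{lem:calc}
Let $1/r=1/p_1+1/p_2\le1$. The following holds for finite element functions.
\begin{enumerate}[label=\rm(\alph*)]
\item $\|ab\|_r\lesssim\|a\|_{p_1}\|b\|_{p_2}$ and $\|ab\|_{H^1}\lesssim(\|a\|_\infty+\|\nabla a\|_3)\|b\|_{H^1}$. If $|\ba|^2\ge1/2$, then $\|\nabla(|\ba|^{-2}\ba)\|_r\lesssim\|\nabla\ba\|_r$.
\item $\Delta_h(ab)=a\Delta_hb+b\Delta_ha+2\Gamma(a,b)$ and $\|\Gamma(a,b)\|_r\lesssim\|\nabla a\|_{p_1}\|\nabla b\|_{p_2}$.
\item $|\ip{\nabla\ba}{\nabla(\bb\times\ba)}|\lesssim\|\nabla\ba\|\,\|\nabla\bb\|_6\|\ba\|_3$.
\item Under {\rm(Q)}, we have $\|\nabla a\|_6\lesssim\|\Delta_ha\|$ and
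\[
\|a\|_\infty+\|\nabla a\|_3\lesssim\|a\|_{H^1}^{1/2}\big(\|a\|_{H^1}+\|\Delta_ha\|\big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On an element $K$ of diameter $h_K$, we have $\|a\|_{L^r(K)}\simeq|K|^{1/r}\max_z|a(z)|$ and $|\nabla a|\simeq h_K^{-1}\max_{y,z}|a(y)-a(z)|$, with maxima over the vertices of $K$. Together with H\"older's inequality and $H^1\subset L^6$, this gives (a).

The identity in (b) follows from $\beta_z\Delta_ha(z)=\sum_yc_{zy}(a(y)-a(z))$. The element $K$ contributes $O(|K|h_K^{-2})$ to $c_{zy}$. Hence $\beta_z|\Gamma(a,b)(z)|\lesssim\int_{\Omega_z}|\nabla a||\nabla b|$, and Jensen's inequality gives the estimate in (b). Similarly, (c) follows from
\[
\ip{\nabla\ba}{\nabla(\bb\times\ba)}
=\frac12\sum_{y,z}c_{zy}\big(\ba(y)-\ba(z)\big)\cdot\big[(\bb(y)-\bb(z))\times\ba(z)\big].
\]

For (d), we recall the argument of \cite{HR82}. Let $D:=\|\Delta_ha\|$, so that $hD\lesssim\|\nabla a\|$. Define $F\in V_h$ by $\ip Fb=-\ip{\nabla a}{\nabla b}$ for all $b\in V_h$. Then $\|F\|\lesssim D$. Let $w$ solve the Neumann problem $\Delta w=F$ with the same mean as $a$. Then $a=R_hw$ and $\|\nabla w\|_{H^1}\lesssim D$. Consequently, $\|a-\Ih w\|\lesssim h^2D$ and $\|w\|_{H^1}\lesssim\|a\|_{H^1}$. Inverse estimates give $\|\nabla a\|_6\lesssim D$ and $\|a\|_\infty\le\|w\|_\infty+C(hD)^{1/2}D^{1/2}$. Agmon's inequality $\|w\|_\infty^2\lesssim\|w\|_{H^1}\|w\|_{H^2}$ and $\|\nabla a\|_3^2\le\|\nabla a\|\|\nabla a\|_6$ complete the proof.
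\end{proof}

We will often use two special cases of Lemma~\ref{lem:calc}(b):
\begin{equation}\label{eq:normal}
\ba\cdot\Delta_h\ba=-\Gamma(\ba,\ba)\ \text{ if }\ba\in\Mh,\qquad
\ba\cdot\Delta_h\bb=-\bb\cdot\Delta_h\ba-2\Gamma(\ba,\bb)\ \text{ if }\ba\cdot\bb=0 .
\end{equation}

For the exact solution, $|\overline\mm|^2=1-k^2|\dt\mm|^2/4\ge1/2$ if $k$ is small. We define
\[
\oom^i:=|\overline\mm|^{-2}\,\overline\mm\times\dt\mm,\qquad
\FF^i:=\alpha\,\dt\mm+\oom^i,\qquad
\lambda^i:=\lambda(t_{i+1/2}).
\]
Then $\oom^i\times\overline\mm=\dt\mm$. The functions $\oom^i$ and $\FF^i$ are uniformly bounded in $\bs W^{1,p}(\Omega)$, and in $\HH^2(\Omega)$ if $s=1$.

\begin{lemma}\label{lem:cons}
There exist $\ttau^i\in\LL^2(\Omega)$ with $k\sum_i\|\ttau^i\|^2\lesssim k^4$ such that
\begin{equation}\label{eq:cons}
\ip{\FF^i+\lambda^i\overline\mm}\pphi+\ip{\nabla\overline\mm}{\nabla\pphi}
=\ip{\PPi^i[\mm]+\ff(t_{i+1/2})+\ttau^i}\pphi\quad\text{for all }\pphi\in\HH^1(\Omega).
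\end{equation}
Moreover, $\PPi_h^i[\mm]-\PPi^i[\mm]=E_h\widehat\mm^i$ with $\|\widehat\mm^i\|_{H^1}\lesssim1$ and $\|\widehat\mm^i-\widehat\mm^{i-1}\|_{H^1}\lesssim k$.
\end{lemma}

\begin{proof}
Let $J_i:=(t_{i-1},t_{i+1})\cap(0,T)$, and let $y$ be a function with values in a Banach space. By Taylor expansion, $y^{i+1/2}$ and $\frac32y^i-\frac12y^{i-1}$ differ from $y(t_{i+1/2})$ by at most $Ck^{3/2}\|y''\|_{L^2(J_i)}$. Likewise, $\dt y^{i+1}$ differs from $y'(t_{i+1/2})$ by at most $Ck^{3/2}\|y'''\|_{L^2(J_i)}$. We apply the first bound to $\mm$ in $\bs W^{1,p}(\Omega)$ and to $\Delta\mm$ and $\ppi(\mm)$ in $\LL^2(\Omega)$. We apply the second one to $\mm$ in $\LL^2(\Omega)$. Comparison with \eqref{eq:lagr} at $t_{i+1/2}$ gives \eqref{eq:cons}; here we use $1-|\overline\mm|^2\lesssim k^2$ and, in an implicit step, (P1). The last claim holds with $\widehat\mm^i=\mm^{i+1/2}$ or $\widehat\mm^i=\frac32\mm^i-\frac12\mm^{i-1}$, respectively.
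\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Let $\mm_I:=\Ih\mm$ and $\ee^i:=\mm_h^i-\mm_I^i$.

\medskip\noindent{\bf Step 1 (Error equation).}
We apply Lemma~\ref{lem:alg}(b) with $\oom:=\Ih\oom^i$. Since $\oom\times\overline\mm_I=\dt\mm_I$, the test function is
\[
\pphi=\dt\ee-\zze,\qquad\text{where }\zze:=\oom\times\overline\ee\ \text{ satisfies }\ \|\zze\|_{H^1}\lesssim\|\overline\ee\|_{H^1}.
\]
From $\eeta\cdot\pphi=0$ and $\overline\ee\cdot\zze=0$, we get $\overline\mm_I\cdot\pphi=-\overline\ee\cdot\pphi=-\frac12\dt|\ee|^2$. Subtracting \eqref{eq:cons} from $\ip{\alpha\vv+\oom-\hh}\pphi_h=0$ thus yields
\begin{equation}\label{eq:err1}
\alpha\ip{\dt\ee}\pphi_h+\ip{\nabla\overline\ee}{\nabla\pphi}
=-\tfrac12\ip{\lambda^i}{\dt|\ee|^2}+R^i(\pphi)+S^i(\pphi),
\end{equation}
where the linear functionals $R^i$ and $S^i$ on $\Vh$ are
\begin{align*}
R^i(\ppsi)&:=\ip{\FF^i}\ppsi-\ip{\Ih\FF^i}\ppsi_h+\ip{\PPi_h^i[\mm_h]-\PPi_h^i[\mm]-\ttau^i}\ppsi+\ip{\rr^i}\ppsi_h,\\
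S^i(\ppsi)&:=\ip{\nabla(\overline\mm-\overline\mm_I)}{\nabla\ppsi}+\ip{\lambda^i}{(1-\Ih)(\overline\mm\cdot\ppsi)}+\ip{E_h\widehat\mm^i}\ppsi .
\end{align*}

\medskip\noindent{\bf Step 2 (Residuals).}
With the convention $\ee^{-1}:=\bs0$, \eqref{eq:lump} and (P1) give
\[
|R^i(\ppsi)|\lesssim\Big(h^s+\eps+\|\ttau^i\|+\sum_{j=i-1}^{i+1}\|\ee^j\|_{H^1}\Big)\|\ppsi\|.
\]
Let $\ba\in\bs W^{1,p}(\Omega)$. On each element $K$, the function $(1-\Ih)(\ba\cdot\ppsi)$ is bounded by the oscillation of $\ba$ times $\|\ppsi\|_{L^\infty(K)}$. The inequalities of Morrey and H\"older hence give $\|(1-\Ih)(\ba\cdot\ppsi)\|\lesssim h\|\nabla\ba\|_p\|\ppsi\|_6$. The terms of $S^i$ are linear or bilinear in $\overline\mm$, $\lambda^i$, and $\widehat\mm^i$. These change by $O(k)$ per step in $\HH^{1+s}$, $L^2$, and $\HH^1$, respectively. Therefore,
\[
|S^i(\ppsi)|+k^{-1}|(S^i-S^{i-1})(\ppsi)|\lesssim(h^s+h^q)\|\ppsi\|_{H^1}.
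\]

\medskip\noindent{\bf Step 3 (Summation).}
The left-hand side of \eqref{eq:err1} equals
\[
\alpha\|\dt\ee\|_h^2+\tfrac12\dt\|\nabla\ee\|^2-\alpha\ip{\dt\ee}\zze_h-\ip{\nabla\overline\ee}{\nabla\zze}.
\]
We multiply \eqref{eq:err1} by $k$ and sum over $i<j$, where $j\le n$. Summation by parts gives
\[
k\sum_{i<j}S^i(\dt\ee^{i+1})=S^{j-1}(\ee^j)-S^0(\ee^0)-\sum_{i=1}^{j-1}(S^i-S^{i-1})(\ee^i).
\]
The term with $\lambda^i$ is summed in the same way. For it, we use $\|\lambda^i\|\lesssim1$, $\|\lambda^i-\lambda^{i-1}\|\lesssim k$, and $\|\,|\ee|^2\|\lesssim\|\ee\|_4^2\lesssim\|\ee\|^{1/2}\|\ee\|_{H^1}^{3/2}$. Young's inequality then yields
\[
\|\ee^j\|_{H^1}^2+k\sum_{i<j}\|\dt\ee^{i+1}\|^2\lesssim\mathcal E^2+\|\ee^j\|^2+k\sum_{i\le j}\|\ee^i\|_{H^1}^2 .
\]
For any $\gamma>0$, we have
\[
\|\ee^j\|^2\le\|\ee^0\|^2+\gamma k\sum_{i<j}\|\dt\ee^{i+1}\|^2+\gamma^{-1}k\sum_{i\le j}\|\ee^i\|^2.
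\]
We choose $\gamma$ small and then $k_0$ small. The discrete Gronwall lemma gives
\begin{equation}\label{eq:H1e}
\max_{i\le n}\|\mm_h^i-\mm_I^i\|_{H^1}^2+k\sum_{i<n}\|\dt(\mm_h-\mm_I)^{i+1}\|^2\lesssim\mathcal E^2 .
\end{equation}
Interpolation estimates and Taylor expansion turn this into \eqref{eq:H1}. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{sec:b}
Fix a step $i$ and write $\mmu:=\mm_h^i\in\Mh$. Let $\Th:=\{\ww\in\Vh:\mmu\cdot\ww=0\}$ and $Q\ba:=\ba-(\mmu\cdot\ba)\mmu$. Let $\GG(\eeta)$ denote $\Ph(\PPi_h^i[\mm_h]+\ff(t_{i+1/2}))$ as a function of the unknown midpoint $\eeta$. It is constant in an Adams--Bashforth step. For $\ww\in\Th$, define
\begin{equation}\label{eq:res}
\begin{split}
\eeta(\ww)&:=\frac{\mmu+\ww}{1+|\ww|^2},\qquad
\hh(\ww):=\Delta_h\eeta(\ww)+\GG(\eeta(\ww)),\\
\rr(\ww)&:=\frac2k(\alpha\ww+\mmu\times\ww)-\hh(\ww)+\big(\mmu\cdot\hh(\ww)\big)(\mmu+\ww)\in\Th .
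\end{split}
\end{equation}
The map $\ww\mapsto2\eeta(\ww)-\mmu$ is the nodal inverse stereographic projection, and it takes values in $\Mh$. With $\eeta=\eeta(\ww)$ and $\vv=\frac2k(\eeta-\mmu)$, we have
\begin{equation}\label{eq:stereo}
\vv=\frac2k\big(\ww-|\ww|^2\eeta\big)=\frac2k(\mmu\times\ww)\times\eeta .
\end{equation}
Hence $\hh(\ww)+\rr(\ww)-\alpha\vv$ equals $\frac2k\mmu\times\ww$ plus a multiple of $\eeta$. Again by \eqref{eq:stereo},
\begin{equation}\label{eq:key}
\mm_h^{i+1}:=2\eeta(\ww)-\mmu\quad\text{solves \eqref{eq:scheme} with }\rr^i=\rr(\ww).
\end{equation}
Define $A:\Th\to\Th$ by $A\ww:=\frac2k(\alpha\ww+\mmu\times\ww)-Q\Delta_h\ww$. This operator is invertible, because $\ip{A\ww}\ww_h=\frac{2\alpha}k\|\ww\|_h^2+\|\nabla\ww\|^2$. We consider the iteration
\begin{equation}\label{eq:iter}
\ww^0:=\bs0,\qquad\ww^{n+1}:=\ww^n-A^{-1}\rr(\ww^n).
\end{equation}
The next result does not refer to the exact solution.

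\begin{proposition}\label{prop:step}
Suppose {\rm(Q)} and {\rm(P1)}. There exist $0<\kappa_0\le1\le C_1$, independent of $h$, $k$, and $i$, with the following property. Let $Y\ge1$, let $\mm_h^j\in\Mh$ satisfy $\|\Delta_h\mm_h^j\|\le Y$ for all $j\le i$, and let $\kappa:=k^{1/4}Y\le\kappa_0$.
\begin{enumerate}[label=\rm(\alph*)]
\item The iterates \eqref{eq:iter} converge to a zero $\ww$ of $\rr(\cdot)$. For all $n\ge0$,
\[
\|\rr(\ww^n)\|_h\le C_1Y(C_1\kappa)^n\qquad\text{and}\qquad\|\Delta_h(2\eeta(\ww^n)-\mmu)\|\le C_1Y .
\]
\item The function $2\eeta(\ww)-\mmu$ is the only solution of \eqref{eq:scheme} with $\rr^i=\bs0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1 (A Banach algebra).}
Set $\tn a:=k^{-1}\|a\|+\|\Delta_ha\|$. By $\|\nabla a\|^2\lesssim\|a\|\|\Delta_ha\|$ and Lemma~\ref{lem:calc}(d),
\begin{equation}\label{eq:emb}
k^{-1/2}\|a\|_{H^1}+k^{-1/4}\big(\|a\|_\infty+\|\nabla a\|_3\big)+\|\nabla a\|_6\lesssim\tn a .
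\end{equation}
Moreover, $\|\nabla\mmu\|_6\lesssim Y$. Lemma~\ref{lem:calc}(b) thus gives
\begin{equation}\label{eq:algebra}
\tn{ab}\lesssim k^{1/4}\tn a\,\tn b\qquad\text{and}\qquad\tn{a\mmu}\lesssim(1+\kappa)\tn a .
\end{equation}

{\bf Step 2 (The linear problem).}
Let $\ww\in\Th$. Coercivity gives $k^{-1}\|\ww\|\lesssim\|A\ww\|$, and hence $\|Q\Delta_h\ww\|\lesssim\|A\ww\|$. By \eqref{eq:normal},
\[
\|\mmu\cdot\Delta_h\ww\|\lesssim(\|\ww\|_\infty+\|\nabla\ww\|_3)Y\lesssim\kappa\tn\ww .
\]
For small $\kappa_0$, we conclude that $\tn\ww\lesssim\|A\ww\|$.

{\bf Step 3 (Contraction).}
Let $\bb(\ww):=|\ww|^2\eeta(\ww)$, so that $\eeta(\ww)=\mmu+\ww-\bb(\ww)$. Then $\rr(\ww)=A\ww-\NN(\ww)$ with
\[
\NN(\ww):=Q\big[\Delta_h\mmu-\Delta_h\bb(\ww)+\GG(\eeta(\ww))\big]-\big(\mmu\cdot\hh(\ww)\big)\ww .
\]
The iteration reads $\ww^{n+1}=A^{-1}\NN(\ww^n)$. By (P1), $\|\NN(\bs0)\|\lesssim Y$. Fix $\Lambda\ge1$, independent of $h$, $k$, and $Y$, such that $\tn{A^{-1}\NN(\bs0)}\le\Lambda Y/2$. Let $\ww,\ww'\in\Th$ satisfy $\tn\ww,\tn{\ww'}\le\Lambda Y$. From now on, constants may depend on $\Lambda$.

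For small $\kappa_0$, the series $\bb(\ww)=\sum_{j\ge1}(-1)^{j-1}|\ww|^{2j}(\mmu+\ww)$ and \eqref{eq:algebra} show
\[
\tn{\bb(\ww)-\bb(\ww')}\lesssim\kappa\tn{\ww-\ww'} .
\]
Since $\bb(\bs0)=\bs0$, it follows that $\|\Delta_h\eeta(\ww)\|+\|\hh(\ww)\|\lesssim Y$. By (P1) and \eqref{eq:emb},
\[
\|\GG(\eeta(\ww))-\GG(\eeta(\ww'))\|\lesssim Yk^{1/2}\tn{\ww-\ww'} .
\]
In particular, $\|\hh(\ww)-\hh(\ww')\|\lesssim\tn{\ww-\ww'}$. Together with $\|\ww\|_\infty\lesssim\kappa$ and $\|\ww-\ww'\|_\infty\lesssim k^{1/4}\tn{\ww-\ww'}$, this yields
\[
\|\NN(\ww)-\NN(\ww')\|\lesssim\kappa\tn{\ww-\ww'} .
\]
For small $\kappa_0$, the map $A^{-1}\NN$ is therefore a contraction of the ball $\{\tn\ww\le\Lambda Y\}$ into itself, with constant $C\kappa\le1/2$. Since $\rr(\ww^n)=\NN(\ww^{n-1})-\NN(\ww^n)$ for $n\ge1$, this proves (a).

{\bf Step 4 (Uniqueness).}
Let $\ww$ be the fixed point, with associated functions $\eeta,\vv,\hh$. Let $\oom:=\frac2k\mmu\times\ww$. By $\rr(\ww)=\bs0$ and \eqref{eq:stereo},
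\begin{equation}\label{eq:ell}
\alpha\vv+\oom-\hh=-\ell\eeta,\qquad
\ell:=(1+|\ww|^2)\,\mmu\cdot\hh+\frac{2\alpha}k|\ww|^2,\qquad\|\ell\|\lesssim Y .
\end{equation}
Let $\widetilde\eeta,\widetilde\vv,\widetilde\hh$ belong to any solution of \eqref{eq:scheme} with $\rr^i=\bs0$. Set $\dd:=\widetilde\eeta-\eeta$ and $\zze:=(\mmu\times\ww)\times\dd$. We apply Lemma~\ref{lem:alg}(b) to this solution and to $\oom$. By \eqref{eq:stereo}, the test function is $\pphi=\frac2k(\dd-\zze)$. It satisfies $\eeta\cdot\pphi=-\dd\cdot\pphi=-\frac2k|\dd|^2$. We subtract \eqref{eq:ell}, tested with $\pphi$, and multiply by $k/2$. This gives
\[
\frac{2\alpha}k\|\dd\|_h^2+\|\nabla\dd\|^2
=\ip{\nabla\dd}{\nabla\zze}+\ip{\GG(\widetilde\eeta)-\GG(\eeta)}{\dd-\zze}_h-\ip\ell{|\dd|^2}_h .
\]
Let $D^2:=k^{-1}\|\dd\|^2+\|\nabla\dd\|^2$. Since $\tn{\mmu\times\ww}\lesssim Y$, we have $\|\zze\|_{H^1}\lesssim\kappa D$. By (P1), the second term on the right is $\lesssim Y\|\dd\|_{H^1}\|\dd\|\lesssim Yk^{1/2}D^2$. The third one is $\lesssim Y\|\dd\|^{1/2}\|\dd\|_{H^1}^{3/2}\lesssim\kappa D^2$. Hence $D^2\lesssim\kappa D^2$, and $\dd=\bs0$ for small $\kappa_0$.
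\end{proof}

Proposition~\ref{prop:step} allows $\|\Delta_h\mm_h^i\|$ to grow by the factor $C_1$ in every step. The next lemma excludes such growth.

\begin{lemma}\label{lem:H2}
Under the assumptions of Theorem~\ref{thm:main}{\rm(b)}, there exists $C_2\ge\max\{1,\|\Delta_h\mm_h^0\|\}$, independent of $h$ and $k$, such that the following holds for small $k$. Let $\mm_h^0,\dots,\mm_h^n$ be an $\eps$-solution with $\eps\le C_0(h+k^2)$. If $Y:=\max\{1,\max_{j\le n}\|\Delta_h\mm_h^j\|\}$ satisfies $kY^4\le1$, then $Y\le C_2$.
\end{lemma}

\begin{proof}
The Neumann condition gives
\begin{equation}\label{eq:DmI}
\beta_z\Delta_h\mm_I(z)=\int_\Omega\phi_z\Delta\mm+\int_\Omega(\nabla\phi_z\cdot\nabla)(\mm-\mm_I),
\quad\text{so}\quad
\beta_z|\Delta_h\mm_I(z)|^2\lesssim\|D^2\mm\|_{L^2(\Omega_z)}^2 .
\end{equation}
In particular, $\|\Delta_h\mm_I\|\lesssim1$. By \eqref{eq:H1e}, $\ee^j:=\mm_h^j-\mm_I^j$ satisfies $\|\ee^j\|_{H^1}\lesssim h+k^2$. Moreover, $\|\ee^0\|_{H^1}\lesssim h$. An inverse estimate shows $\|\Delta_h\mm_h^0\|\lesssim1$, and it proves the lemma if $k^2\le h$.

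Let $h<k^2$. Then $\|\ee^j\|_{H^1}+\eps\lesssim k^2$. Lemma~\ref{lem:calc}(d) gives
\[
\|\ee^j\|_\infty+\|\nabla\ee^j\|_3\lesssim kY^{1/2},\qquad
\|\nabla\ee^j\|_4\le\|\nabla\ee^j\|^{1/4}\|\nabla\ee^j\|_6^{3/4}\lesssim k^{1/2}Y^{3/4}\le1 .
\]
Since $\vv=\dt\mm_I+\dt\ee$, we obtain in each step
\begin{equation}\label{eq:vb}
\|\nabla\mm_h^j\|_4+\|\vv\|_{H^1}\lesssim1,\qquad
\|\vv\|_\infty+\|\nabla\vv\|_3\lesssim Y^{1/2},\qquad
\|\del\|_\infty\lesssim kY^{1/2}.
\end{equation}
Hence $|\eeta|^2\ge1/2$ for small $k$. By (P1), $\|\bg^i\|\lesssim1$, and both $\PPi_h^i[\mm_h]$ and $\PPi_h^{i-1}[\mm_h]$ differ from $\ppi_h(\mm_h^i)$ by $O(k)$ in $\LL^2(\Omega)$. Thus $\|\bg^i-\bg^{i-1}\|\lesssim k$.

The first identity in \eqref{eq:normal}, applied to $\eeta\pm\del$, gives
\[
\eeta\cdot\Delta_h\eeta=-\del\cdot\Delta_h\del-\tfrac12\Gamma(\mm_h^i,\mm_h^i)-\tfrac12\Gamma(\mm_h^{i+1},\mm_h^{i+1}).
\]
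By \eqref{eq:vb}, its $L^2$ norm is $\lesssim kY^{3/2}+1\lesssim1$. Lemma~\ref{lem:alg}(c) reads
\[
\Delta_h\eeta=\alpha\vv+\oom+\ell\eeta-\bg^i\qquad\text{with }\oom:=|\eeta|^{-2}\eeta\times\vv .
\]
Here $\|\ell\|+\|\oom\|_{H^1}\lesssim1$. Consequently, $\|\Delta_h\eeta\|+\|\nabla\eeta\|_6\lesssim1$, independently of $Y$. Testing with $\Delta_h\vv$, we find
\[
\tfrac12\dt\|\Delta_h\mm_h^{i+1}\|_h^2
=-\ip{\nabla(\alpha\vv+\oom)}{\nabla\vv}+\ip\ell{\eeta\cdot\Delta_h\vv}_h-\ip{\bg^i}{\dt\Delta_h\mm_h^{i+1}}_h .
\]
The first term on the right is $O(1)$. By \eqref{eq:normal} and \eqref{eq:vb}, the second one is $\lesssim\|\vv\|_\infty+\|\nabla\vv\|_3\lesssim Y^{1/2}$. We multiply by $k$ and sum over $i<j$. After summation by parts, the last term contributes $O(Y)$. Taking the maximum over $j\le n$, we arrive at $Y^2\lesssim Y$.
\end{proof}

To prove Theorem~\ref{thm:main}(b), we decrease $k_0$ so that $k_0^{1/4}C_2\le\kappa_0$ and $k_0(C_1C_2)^4\le1$. Suppose that $\mm_h^0,\dots,\mm_h^i$ are uniquely determined and satisfy $\|\Delta_h\mm_h^j\|\le C_2$. By Proposition~\ref{prop:step}, $\mm_h^{i+1}$ exists, is unique, and satisfies $\|\Delta_h\mm_h^{i+1}\|\le C_1C_2$. Lemma~\ref{lem:H2} improves this bound to $C_2$. Induction on $i$ finishes the proof. \qed

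\subsection{Proof of Theorem~\ref{thm:main}(c)}\label{sec:c}
We use two known results for bounded convex domains. First, Maz'ya \cite{Maz09} proved that the solution of the Neumann problem $\Delta w=F$, $\partial_{\nn}w=0$ satisfies $\|\nabla w\|_\infty\lesssim\|F\|_r$ for every $r>3$. Second, by \cite[Theorem~2.17]{ABDG98}, every $\ba\in\LL^2(\Omega)$ with square-integrable divergence and curl and with $\ba\cdot\nn=0$ on $\partial\Omega$ satisfies
\begin{equation}\label{eq:gaffney}
\|\ba\|_{H^1}\lesssim\|\ba\|+\|\diver\ba\|+\|\curl\ba\| .
\end{equation}

\begin{lemma}\label{lem:mult}
Uniformly in $t\in[0,T]$, we have $\|\nabla\mm\|_\infty+\|\Delta\mm\|_4+\|\lambda\|_4\lesssim1$. Moreover, for all $\chi\in V_h$ and $\ppsi\in\Vh$,
\[
\|\chi\Delta_h\mm_I\|\lesssim\|\chi\|_{H^1}\qquad\text{and}\qquad
\|(1-\Ih)(\mm\cdot\ppsi)\|\lesssim h^2\|\ppsi\|_{H^1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lagr} and $\mm\cdot\Delta\mm=-|\nabla\mm|^2$, we have
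\[
|\lambda|+|\Delta\mm|\lesssim1+|\nabla\mm|^2+|\ppi(\mm)+\ff| .
\]
The $\LL^4$ bound for $\ppi(\mm)+\ff$ holds for every $t$, since this function is continuous in time with values in $\LL^2(\Omega)$. As $\nabla\mm\in L^6$, we get $\Delta\mm\in\LL^3$. The solution operator $F\mapsto\nabla w$ of the Neumann problem maps $L^2$ to $L^6$ and $L^4$ to $L^\infty$. By interpolation, it maps $L^3$ to $L^{18}$. Hence $\lambda$ and $\Delta\mm$ are bounded in $L^4$, and $\nabla\mm$ is bounded in $L^\infty$.

We apply \eqref{eq:gaffney} to $\chi\nabla m_j$, where $m_j$ is a component of $\mm$. Its divergence is $\chi\Delta m_j+\nabla\chi\cdot\nabla m_j$, and its curl is $\nabla\chi\times\nabla m_j$. Therefore,
\begin{equation}\label{eq:mult}
\|\chi D^2\mm\|\lesssim\|\chi\|_{H^1}.
\end{equation}
On each element, $|D^2(\mm\cdot\ppsi)|\lesssim|\ppsi||D^2\mm|+|\nabla\ppsi|$ holds pointwise. This gives the last claim. Next, let $\chi$ be the sum of the hat functions of the vertices of an element $K$. Then \eqref{eq:mult} shows $\|D^2\mm\|_{L^2(K)}^2\lesssim h\lesssim h^{-2}|K|$. For general $\chi$, \eqref{eq:DmI} now yields
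\[
\|\chi\Delta_h\mm_I\|^2\lesssim\sum_z|\chi(z)|^2\|D^2\mm\|_{L^2(\Omega_z)}^2
\lesssim\|\chi D^2\mm\|^2+h^2\big\||\nabla\chi|\,D^2\mm\big\|^2\lesssim\|\chi\|_{H^1}^2. \qedhere
\]
\end{proof}

The interpolant $\mm_I$ has the correct length, but its elliptic residual is only $O(h)$. The Ritz projection has no elliptic residual, but the defect in its length is too large for the argument below. We therefore keep only the tangential part of their difference:
\[
\xxi:=R_h\mm-\mm_I,\qquad\sigma:=\mm_I\cdot\xxi,\qquad
\uu:=\mm_I+(\xxi-\sigma\mm_I)=R_h\mm-\sigma\mm_I .
\]
Since $\mm\in C^1([0,T];\HH^2(\Omega))$, the functions $\xxi$, $\sigma$, $\uu-\mm_I$ and their time derivatives are $O(h^2)$ in $L^2$. By inverse estimates, they are $O(h)$ in $H^1$ and bounded in $L^\infty\cap W^{1,3}$. Moreover, $0\le|\uu|^2-1\le|\xxi|^2$.

\begin{lemma}\label{lem:ritz}
Uniformly in $t\in[0,T]$, all $\ppsi\in\Vh$ satisfy
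\[
\|\ppsi\Delta_h\sigma\|\lesssim\|\ppsi\|_{H^1}\qquad\text{and}\qquad
\big|\ip{\nabla(\sigma\mm_I)}{\nabla\ppsi}+\ip{\Delta_h\sigma}{\mm_I\cdot\ppsi}_h\big|\lesssim h^2\|\ppsi\|_{H^1}.
\]
\end{lemma}

\begin{proof}
We have $\Delta_hR_h\mm=\Ph\Delta\mm$. Lemma~\ref{lem:calc}(b) and \eqref{eq:normal} thus give
\[
\Delta_h\sigma=\mm_I\cdot\Ph\Delta\mm+\Gamma(\mm_I,\mm_I)+2\Gamma(\mm_I,\xxi)+\xxi\cdot\Delta_h\mm_I .
\]
By Lemma~\ref{lem:mult}, the first three terms are bounded in $L^3$, and $\|(\xxi\cdot\Delta_h\mm_I)\ppsi\|\lesssim\|\ppsi\|_{H^1}$. This proves the first estimate. The expression in the second estimate equals
\[
\ip\sigma{\Delta_h(\mm_I\cdot\ppsi)-\mm_I\cdot\Delta_h\ppsi}_h
=\ip\sigma{\ppsi\cdot\Delta_h\mm_I+2\Gamma(\mm_I,\ppsi)}_h .
\]
By Lemma~\ref{lem:mult}, it is $\lesssim\|\sigma\|\|\ppsi\|_{H^1}$.
\end{proof}

We prove \eqref{eq:L2} for every $\eps$-solution such that
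\begin{equation}\label{eq:class}
\eps\le C_0(h^2+k^2)\qquad\text{and}\qquad\max_i\|\Delta_h\mm_h^i\|\le C_2 .
\end{equation}
By part (b), this includes the solution of Algorithm~\ref{alg:mp}. From now on, let
\[
\ee^i:=\mm_h^i-\uu^i,\qquad\Theta:=h^q+k^2,\qquad
Z_i:=\sum_{j=i-1}^{i+1}\|\ee^j\|,\qquad\nu_i:=1+\|\dt\mm_h^{i+1}\|_{H^1},
\]
where again $\ee^{-1}:=\bs0$.

\medskip\noindent{\bf Step 1 (A priori bounds).}
By \eqref{eq:class} and Lemma~\ref{lem:alg}(a), $\|\nabla\mm_h^i\|_6+\|\vv\|+\|\dt\ee\|\lesssim1$. Hence $\tn\del\lesssim1$, and \eqref{eq:emb} gives $|\eeta|^2\ge1/2$ for small $k$. Estimate \eqref{eq:H1e} shows $\|\ee^i\|_{H^1}\lesssim h+k^2$ and $\|\del\|_{H^1}\lesssim h+k$. Together with an inverse estimate, it also shows
\begin{equation}\label{eq:nu}
k\sum_i\nu_i^2\lesssim1+\min\{h^{-2},k^{-2}\}\,(h+k^2)^2\lesssim1 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:short}
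\big\|1-|\eeta|^2\big\|_3\lesssim\|\del\|_6^2\lesssim(h+k)\,k\nu_i\lesssim\Theta\nu_i,
\qquad\|\eeta-\overline\mm_I\|\lesssim Z_i+h^2 .
\end{equation}
We split $\overline\ee=\tth+\gamma\eeta$ with $\gamma:=|\eeta|^{-2}\eeta\cdot\overline\ee$. Then $\eeta\cdot\tth=0$ and $\|\tth\|+\|\gamma\|\lesssim Z_i$. The normal part is quadratically small. Indeed,
\[
2\,\eeta\cdot\overline\ee=|\eeta|^2-|\overline\uu|^2+|\overline\ee|^2
\qquad\text{and}\qquad
|\overline\uu|^2=\tfrac12\big(|\uu^i|^2+|\uu^{i+1}|^2\big)-\tfrac{k^2}4|\dt\uu|^2
\]
imply
\begin{equation}\label{eq:gamma}
\|\gamma\|_3\lesssim\|\del\|_6^2+\|\xxi^i\|_6^2+\|\xxi^{i+1}\|_6^2+k^2\|\dt\uu\|_6^2+\|\overline\ee\|_6^2\lesssim\Theta\nu_i .
\end{equation}

\medskip\noindent{\bf Step 2 (Error equation).}
Let $J\ba:=|\eeta|^{-2}\eeta\times\ba$, and let $\ppsi\in\Vh$ satisfy $\eeta\cdot\ppsi=0$. We test the identity of Lemma~\ref{lem:alg}(c) with $\ppsi$ and subtract \eqref{eq:cons}. Since $\eeta-R_h\overline\mm=\overline\ee-\overline{\sigma\mm_I}$, we obtain
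\begin{equation}\label{eq:err2}
\ip{(\alpha+J)\dt\ee}\ppsi_h+\ip{\nabla\overline\ee}{\nabla\ppsi}=T_1+T_2+T_3+T_4,
\end{equation}
where
\begin{align*}
T_1&:=\ip{\FF^i}\ppsi-\ip{(\alpha+J)\dt\uu}\ppsi_h,\qquad
T_2:=\ip{\nabla\overline{\sigma\mm_I}}{\nabla\ppsi},\qquad
T_3:=\ip{\lambda^i\overline\mm}\ppsi,\\
T_4&:=\ip{\PPi_h^i[\mm_h]-\PPi_h^i[\mm]+E_h\widehat\mm^i-\ttau^i}\ppsi+\ip{\rr^i}\ppsi_h .
\end{align*}
We claim that
\begin{equation}\label{eq:T}
|T_1|+|T_2|+|T_3|+|T_4|\lesssim(Z_i+\Theta+\|\ttau^i\|)\,\|\ppsi\|_{H^1}.
\end{equation}
For $T_4$, this follows from (P2)--(P3). In $T_1$, replacing $\ip{\FF^i}\ppsi$ by $\ip{\Ih\FF^i}\ppsi_h$ costs $O(h^2)\|\ppsi\|_{H^1}$ by \eqref{eq:lump}. The map $x\mapsto x/|x|^2$ is Lipschitz continuous on $\{|x|^2\ge1/2\}$, so
\[
\|\Ih\FF^i-(\alpha+J)\dt\uu\|\lesssim\|\dt(\uu-\mm_I)\|+\|\eeta-\overline\mm_I\|\lesssim Z_i+h^2 .
\]
For $T_2$ and $T_3$, we use $\overline\mm_I\cdot\ppsi=(\overline\mm_I-\eeta)\cdot\ppsi$. The second estimate of Lemma~\ref{lem:ritz}, averaged over $t_i$ and $t_{i+1}$, gives
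\[
T_2=-\ip{\Delta_h\overline\sigma}{(\overline\mm_I-\eeta)\cdot\ppsi}_h
-\tfrac{k^2}4\ip{\Delta_h\dt\sigma}{\dt\mm_I\cdot\ppsi}_h+O(h^2)\|\ppsi\|_{H^1}.
\]
The first term is controlled by the first estimate of that lemma and \eqref{eq:short}. For the second one, note that $\|\Delta_h\dt\sigma\|\lesssim h^{-2}\|\dt\sigma\|\lesssim1$. Finally,
\[
T_3=\ip{\lambda^i}{(1-\Ih)(\overline\mm\cdot\ppsi)}+\ip{\lambda^i}{(\overline\mm_I-\eeta)\cdot\ppsi}
\]
is controlled by Lemma~\ref{lem:mult} and \eqref{eq:short}. This proves \eqref{eq:T}.

\medskip\noindent{\bf Step 3 (Choice of the test function).}
We take $\ppsi:=(\alpha+J)\tth$. By Lemma~\ref{lem:calc}(a), $\|\ppsi\|_{H^1}\lesssim\|\tth\|_{H^1}$. The operator $J$ is skew-symmetric, and $J^2\tth=-|\eeta|^{-2}\tth$. Hence the first term in \eqref{eq:err2} equals
\[
\frac{1+\alpha^2}2\,\dt\|\ee\|_h^2-(1+\alpha^2)\ip{\eeta\cdot\dt\ee}\gamma_h+\ip{(|\eeta|^{-2}-1)\,\dt\ee}\tth_h .
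\]
By \eqref{eq:short}, the last term is $O(\Theta\nu_i)\|\tth\|_6$. Since $\eeta\cdot\vv=0$ and $\overline\mm_I\cdot\dt\mm_I=0$, we have
\[
\eeta\cdot\dt\ee=-\eeta\cdot\dt(\uu-\mm_I)-(\eeta-\overline\mm_I)\cdot\dt\mm_I .
\]
The middle term is therefore $O((Z_i+h^2)Z_i)$.

By \eqref{eq:normal}, the second term in \eqref{eq:err2} equals
\[
\alpha\|\nabla\tth\|^2+\ip{\nabla\tth}{\nabla(J\tth)}+\ip\gamma{\ppsi\cdot\Delta_h\eeta+2\Gamma(\eeta,\ppsi)}_h .
\]
Lemma~\ref{lem:calc}(c) gives $|\ip{\nabla\tth}{\nabla(J\tth)}|\lesssim\|\nabla\tth\|\|\tth\|_3\lesssim\|\tth\|_{H^1}^{3/2}Z_i^{1/2}$. By \eqref{eq:gamma}, the modulus of the last term is
\[
\lesssim\|\gamma\|_3\big(\|\ppsi\|_6\|\Delta_h\eeta\|+\|\nabla\eeta\|_6\|\nabla\ppsi\|\big)\lesssim\Theta\nu_i\|\tth\|_{H^1}.
\]
We collect these estimates and use Young's inequality to obtain
\[
(1+\alpha^2)\,\dt\|\ee^{i+1}\|_h^2+\alpha\|\nabla\tth\|^2\le C\big(Z_i^2+\Theta^2\nu_i^2+\|\ttau^i\|^2\big).
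\]
Recall $\|\ee^0\|\lesssim h^2$, \eqref{eq:nu}, and Lemma~\ref{lem:cons}. For small $k$, the discrete Gronwall lemma yields $\max_i\|\ee^i\|\lesssim\Theta$. Since $\|\uu-\mm\|\lesssim h^2$, this proves \eqref{eq:L2}. \qed

\section{Lower-order effective field contributions}\label{sec:lower}

The assumptions (P1)--(P3) are preserved under sums, so we treat each contribution separately. In all examples, Definition~\ref{def:reg}(i) implies $\ppi(\mm)\in H^2(0,T;\LL^2(\Omega))$ and, for $s=1$, also $\ppi(\mm)\in L^\infty(0,T;\LL^4(\Omega))$. The integrability assumption in Theorem~\ref{thm:main}(c) then only concerns $\ff$.

\subsection{Classical contributions}
The anisotropy field $\ppi_h(\mm)=\ppi(\mm)=\nabla\Phi(\mm)$ with $\Phi\in C^3(\mathbb R^3)$ satisfies (P1)--(P3) with $q=2$.

The stray field operator $\ppi$ is linear and self-adjoint on $\LL^2(\Omega)$. By the Calder\'on--Zygmund theorem, it is bounded on $\LL^r(\Omega)$ for $1<r<\infty$. Its exact evaluation thus satisfies (P1)--(P3) with $q=2$. In \cite[Algorithm~12]{PRS18}, it is approximated by the following variant of the Fredkin--Koehler method \cite{FK90}.

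One has $\ppi(\pphi)=-\nabla U_1\pphi-\nabla U_2\pphi$. Here, $u_1=U_1\pphi\in H^1(\Omega)$ has mean zero and satisfies $\ip{\nabla u_1}{\nabla\chi}=\ip\pphi{\nabla\chi}$ for all $\chi\in H^1(\Omega)$. The function $u_2=U_2\pphi$ is harmonic with trace $g:=(\mathcal K-\frac12)u_1$, where $\mathcal K$ is the double-layer operator on $\partial\Omega$. Let $u_{1,h}:=R_hu_1$ and $\widetilde g:=(\mathcal K-\frac12)u_{1,h}$. Let $P_\partial$ be the $L^2(\partial\Omega)$-orthogonal projection onto the traces of $V_h$. Finally, let $u_{2,h}\in V_h$ be discrete harmonic with trace $P_\partial\widetilde g$, and set $\ppi_h(\pphi):=-\nabla u_{1,h}-\nabla u_{2,h}$.

\begin{proposition}\label{prop:fk}
Under {\rm(Q)}, this approximation satisfies {\rm(P1)--(P3)} for every $q<2$.
\end{proposition}

\begin{proof}
The operators $\mathcal K$ and $P_\partial$ are uniformly bounded on $H^{1/2}(\partial\Omega)$. Hence $\ppi_h$ is linear and uniformly bounded on $\LL^2(\Omega)$; cf.\ \cite[Section~4.1]{PRS18}. This gives (P1) and (P3). To prove (P2), fix $1/2<r<1$ and let $\|\pphi\|_{H^1},\|\ppsi\|_{H^1}\le1$.

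{\bf Step 1 (Regularity).}
Applying \eqref{eq:gaffney} to $\pphi-\nabla u_1$ shows $\|u_1\|_{H^2}\lesssim1$. Up to a constant, $u_1+u_2$ is the sum of the Newton potential of $-\diver\pphi\in L^2(\Omega)$ and the single-layer potentials of $\pphi\cdot\nn$ on the faces of $\Omega$. The Newton potential belongs to $H^2(\Omega)$. Since $r-1/2<1/2$, the zero extension of $\pphi\cdot\nn$ from a face to its plane belongs to $H^{r-1/2}(\mathbb R^2)$. Its single-layer potential has the Fourier symbol $e^{-|\xi||x_3|}/(2|\xi|)$, so it belongs to $H^{1+r}$ on bounded parts of either half-space. As $\Omega$ lies in one of these half-spaces, we get $\|u_2\|_{H^{1+r}}\lesssim1$.

{\bf Step 2 (Energy errors).}
Let $d_j:=u_j-u_{j,h}$. Then $\|d_1\|_{H^1}\lesssim h$, and hence
\[
\|\widetilde g-\Ih g\|_{H^{1/2}(\partial\Omega)}\lesssim\|d_1\|_{H^1}+\|u_2-\Ih u_2\|_{H^1}\lesssim h^r .
\]
C\'ea's lemma with a discrete lifting of $P_\partial(\widetilde g-\Ih g)$ gives $\|\nabla d_2\|\lesssim h^r$. The approximation property of $P_\partial$ gives $\|(1-P_\partial)\widetilde g\|_{L^2(\partial\Omega)}\lesssim h^{r+1/2}$.

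{\bf Step 3 (Duality).}
With $w:=U_1\ppsi\in H^2(\Omega)$, we have $\ip{E_h\pphi}\ppsi=\ip{\nabla d_1+\nabla d_2}{\nabla w}$. Write $w=w_0+w_1$, where $w_0\in H^2(\Omega)\cap H^1_0(\Omega)$ and $w_1\in H^2(\Omega)$ is harmonic. Galerkin orthogonality gives $|\ip{\nabla d_1}{\nabla w}|\lesssim h^2$ and $|\ip{\nabla d_2}{\nabla w_0}|\lesssim h^{1+r}$. It remains to estimate
\[
\ip{\nabla d_2}{\nabla w_1}
=\ip{(1-P_\partial)\widetilde g}{(1-P_\partial)\partial_{\nn}w_1}_{\partial\Omega}
+\ip{(\mathcal K-\tfrac12)d_1}{\partial_{\nn}w_1}_{\partial\Omega}.
\]
Since $\partial_{\nn}w_1\in H^{r-1/2}(\partial\Omega)$, the first term is $O(h^{2r})$. The operator $\nabla U_1$ is an orthogonal projection, so $\nabla U_2$ is self-adjoint. As $U_1\nabla d_1=d_1$, the second term equals
\[
\ip{\nabla U_2\nabla d_1}{\nabla w_1}=\ip{\nabla d_1}{\nabla U_2\nabla w_1}.
\]
By Step~1, applied to $\nabla w_1$, and Galerkin orthogonality, it is $O(h^{1+r})$. Thus (P2) holds with $q=2r$.
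\end{proof}

Under (Q), the Fredkin--Koehler approximation therefore preserves the rate $O(h+k^2)$ in $\HH^1$, and it gives $O(h^q+k^2)$ in $\LL^2$ for every $q<2$.

\subsection{Zhang--Li model}
Let $\ppi_h(\mm)=\ppi(\mm)=\mm\times(\bb\cdot\nabla)\mm+\xi_0(\bb\cdot\nabla)\mm$ with spin velocity $\bb\in\LL^\infty(\Omega)$ and $\xi_0>0$; see \cite{ZL04}. Then
\[
\ppi(\pphi)-\ppi(\cchi)=\xi_0(\bb\cdot\nabla)(\pphi-\cchi)+\pphi\times(\bb\cdot\nabla)(\pphi-\cchi)+(\pphi-\cchi)\times(\bb\cdot\nabla)\cchi .
\]
This proves (P1), and (P2) holds with $q=2$. Hence Theorem~\ref{thm:main}(a)--(b) applies. If $\bb$ is Lipschitz continuous with $\bb\cdot\nn=0$ on $\partial\Omega$, then integration by parts in the first two terms gives (P3), and part (c) applies as well.

\section{Iterative solution of the nonlinear system}

The fixed-point iteration of \cite{BP06,PRS18} evaluates $\Delta_h$ at the previous iterate. Even at a constant magnetization, its linearization has a spectral radius of order $k/h^2$. To remove the restriction on $k$, we use \eqref{eq:iter} instead. Its linear systems are mass-lumped versions of those in the tangent plane scheme of Alouges \cite{Alo08}.

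\begin{algorithm}\label{alg:solver}
Input: $\mm_h^0\in\Mh$ and a tolerance $\eps>0$.
\newline Loop: For $0\le i<M$, set $\mmu:=\mm_h^i$ and $\ww^0:=\bs0$, and repeat the following steps for $n=0,1,2,\dots$
\begin{enumerate}[label=\rm(\roman*)]
\item Compute $\rr(\ww^n)$ from \eqref{eq:res}. If $\|\rr(\ww^n)\|_h\le\eps$, set $\mm_h^{i+1}:=2\eeta(\ww^n)-\mmu$ and proceed to the next time-step.
\item Find $\dd\in\Th$ such that
\[
\frac2k\ip{\alpha\dd+\mmu\times\dd}\pphi_h+\ip{\nabla\dd}{\nabla\pphi}=-\ip{\rr(\ww^n)}\pphi_h\quad\text{for all }\pphi\in\Th,
\]
and set $\ww^{n+1}:=\ww^n+\dd$.
\end{enumerate}
Output: $\mm_h^0,\dots,\mm_h^M$.
\end{algorithm}

Within one time-step, all linear systems have the same matrix, and all candidates $2\eeta(\ww^n)-\mmu$ belong to $\Mh$. For $i\ge1$, the operator $\ppi_h$ is evaluated only once per time-step.

\begin{theorem}\label{thm:solver}
Suppose the assumptions of Theorem~\ref{thm:main}{\rm(b)}, and let $0<\eps\le C_0(h+k^2)$. There exist $k_0,C>0$, independent of $h$, $k$, and $\eps$, such that the following holds for all $h$ and all $k\le k_0$.

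{\rm(a)} Algorithm~\ref{alg:solver} terminates, and $\|\rr(\ww^n)\|_h\le C(Ck^{1/4})^n$ in every time-step. If $\eps\ge k^2$, then at most nine linear systems are solved per time-step.

{\rm(b)} The output satisfies $\max_i\|\mm(t_i)-\mm_h^i\|_{H^1}\le C(h+k^2)$.

{\rm(c)} Under the assumptions of Theorem~\ref{thm:main}{\rm(c)} and for $\eps\le C_0(h^2+k^2)$, the output also satisfies $\max_i\|\mm(t_i)-\mm_h^i\|\le C(h^q+k^2)$.
\end{theorem}

\begin{proof}
We repeat the induction at the end of Section~\ref{sec:b}. Suppose that $\mm_h^0,\dots,\mm_h^i$ is an $\eps$-solution with $\|\Delta_h\mm_h^j\|\le C_2$. Proposition~\ref{prop:step}(a) with $Y=C_2$ gives the bound on the residuals. For small $k_0$, the inner loop therefore terminates. By \eqref{eq:key}, the extended sequence is an $\eps$-solution, and $\|\Delta_h\mm_h^{i+1}\|\le C_1C_2$. Lemma~\ref{lem:H2} improves this bound to $C_2$ and closes the induction. Since $C^{10}k^{9/4}\le k^2$ for small $k$, we obtain (a). Part (b) follows from Theorem~\ref{thm:main}(a). In the situation of (c), the output satisfies \eqref{eq:class}, so Section~\ref{sec:c} applies.
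\end{proof}

\begin{remark}
We do not prove uniqueness or convergence of the solver for $\HH^1$ data without a regular solution. In that case, Proposition~\ref{prop:step} still applies to every time-step in which the computable quantity $k^{1/4}\max\{1,\max_{j\le i}\|\Delta_h\mm_h^j\|\}$ is at most $\kappa_0$. We also leave open parts {\rm(b)--(c)} of Theorem~\ref{thm:main} on nonconvex domains, and part {\rm(c)} for a Zhang--Li velocity with $\bb\cdot\nn\ne0$.
\end{remark}

\end{document}
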